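\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\AUT}{\mathbf{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathcal{G}}
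\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\tors}{\mathrm{tors}}

\title{Classifying and counting the forms of nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Der\'e and Witdouck classified the forms of nilpotent Lie algebras associated to graphs over subfields of $\C$. They deduced that the number of rational forms is one or infinite, and asked whether this holds for all real and complex Lie algebras. We extend their classification to all nilpotent Lie algebras of maximal rank over arbitrary fields, and we answer their question in the negative: for all $r,t\geq1$ there is a complex $2$-step nilpotent Lie algebra with exactly $t$ real forms, each of which has exactly $r$ rational forms. We also characterize the Lie algebras with finitely many rational forms, under a hypothesis on the component group of the automorphism group which holds whenever that group is solvable. Removing the hypothesis would imply that every non-trivial finite Galois group over $\Q$ occurs infinitely often.
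\end{abstract}

\section{Introduction}

All Lie algebras in this paper, except free ones, are finite dimensional. If $\n$ is a Lie algebra over a field $K$ and $L/K$ is an extension, we write $\n^L=\n\otimes_KL$. A \emph{$K$-form} of $\n^L$ is a Lie algebra $\mathfrak m$ over $K$ with $\mathfrak m^L\cong\n^L$, and $\F_K(\n^L)$ denotes the set of $K$-forms up to $K$-isomorphism. Forms are always counted up to isomorphism. We are concerned with describing this set and with its possible sizes.

The rational case has a geometric meaning. By Mal'cev \cite{Mal}, the rational forms of a real nilpotent Lie algebra correspond to the abstract commensurability classes of lattices in the associated simply connected Lie group. This led Grunewald and Segal \cite{GS} to propose their study as a step towards classifying torsion-free nilpotent groups.

Semenov \cite{Sem} and Lauret \cite{Lau} treated families of low dimension. The closest earlier work is that of Der\'e and Witdouck \cite{DW}. For the $c$-step nilpotent Lie algebra associated to a graph $\G$ and a field $K\subset\C$, they proved that the $K$-forms correspond to the conjugacy classes of continuous morphisms from $\Gal(\overline K/K)$ to the automorphism group of the quotient graph $\overline\G$; see \cite{DV} for a recent application. It follows that these real and complex Lie algebras have one or infinitely many rational forms. In \cite[Section 5.2]{DW} they ask whether any real or complex (nilpotent) Lie algebra has a finite number of rational forms greater than one. The complex simple Lie algebra of type $G_2$ is a classical example with two, but we have found no answer in the literature for nilpotent Lie algebras or for real ones. The recent papers \cite{BGG,Dem} concern a different issue, the existence of a form.

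Our first result extends the classification. Let $K_s$ be a separable closure of $K$ and $\Gamma_K=\Gal(K_s/K)$. We write $\AUT(\n)$ for the algebraic group of automorphisms of $\n$ and $\pi(\n)$ for its group of components, a finite group with an action of $\Gamma_K$. A nilpotent Lie algebra has \emph{maximal rank} (compare \cite{San}) if $\AUT(\n)$ contains a torus of dimension $\dim\n/[\n,\n]$. We call it \emph{split} of maximal rank if it can be presented by relations that are homogeneous in each generator separately. Lie algebras associated to graphs are of this kind, and so are their metabelian quotients and the nilradicals of Borel subalgebras of complex semisimple Lie algebras. In Section~\ref{sec:max} we compute $\pi(\n)$ and construct a morphism $i:\pi(\n)\to\Aut(\n^{K_s})$ whose image permutes a set of generators.

\begin{theoremintro}[$K$-forms in maximal rank]\label{A}
Let $\n$ be a nilpotent Lie algebra of maximal rank over an arbitrary field $K$. Then
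\[
H^1(K,\pi(\n))\to\F_K(\n^{K_s}):\quad[\rho]\mapsto\n_\rho=\{v\in\n^{K_s}\mid i(\rho_\sigma)(\sigma v)=v\text{ for all }\sigma\in\Gamma_K\}
\]
is a bijection. If $\n$ is split, then $\Gamma_K$ acts trivially on $\pi(\n)$, so the forms correspond to the conjugacy classes of continuous morphisms $\rho:\Gamma_K\to\pi(\n)$. If moreover $K=\Q$, then $\n_\rho$ is a form of $\n^\R$ exactly when $\rho$ kills complex conjugation, and $\n^\R$ and $\n^\C$ have one rational form if $\pi(\n)=1$ and infinitely many otherwise.
\end{theoremintro}

\noindent The bijection and the dichotomy can both fail when the rank is one less than maximal, see Example~\ref{ex:corank}. In fact there is no restriction at all on the number of rational forms, even in nilpotency class two.

\begin{theoremintro}[Prescribed numbers of forms]\label{B}
For all integers $r,t\geq1$ there is a complex $2$-step nilpotent Lie algebra with exactly $t$ real forms, each of which has exactly $r$ rational forms. In particular, every positive integer is the number of rational forms of a real, and of a complex, $2$-step nilpotent Lie algebra.
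\end{theoremintro}

\noindent So for every $r\geq1$ there is a simply connected nilpotent Lie group whose lattices fall into exactly $r$ abstract commensurability classes.

The next theorem replaces the dichotomy and does not require nilpotency. For a Lie algebra $\g$ over $\Q$, let $R$ be the quotient of $\AUT(\g)^0$ by its unipotent radical. Let $T$ be the torus $R/[R,R]$, and let $\Delta$ be the finite group through which $\Gamma_\Q$ acts on its character group $X^*(T)$.

\begin{theoremintro}[Finiteness criterion]\label{C}
For a Lie algebra $\g$ over $\Q$, consider the following statements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\g^\R$ has finitely many rational forms.
\item $\g^\C$ has finitely many rational forms.
\item For almost all primes $p$, the Lie algebra $\g^{\Qbar_p}$ has exactly one $\Q_p$-form.
\item $\AUT(\g)$ is connected, $[R,R]$ is simply connected, and $H^1(C,X^*(T))=0$ for all cyclic $C\leq\Delta$.
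\end{enumerate}
Then \textup{(iii)} $\Leftrightarrow$ \textup{(iv)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(i)}. Under \textup{(iv)}, every real form of $\g^\C$ has exactly $|H^1(\Q,T)|$ rational forms. All four statements are equivalent provided that
\begin{equation}\tag{$*$}\label{star}
\pi(\g)\text{ is trivial or has a non-trivial abelian $\Gamma_\Q$-stable subgroup.}
\end{equation}
\end{theoremintro}

\noindent Hypothesis \eqref{star} holds if $\pi(\g)$ is solvable, if $\Gamma_\Q$ acts trivially on it, or if $\g$ has a rational automorphism outside the identity component. For connected groups the theorem is a short deduction from work of Kottwitz and Borovoi; the main point is the disconnected case. We have not been able to remove \eqref{star}. Proposition~\ref{prop:barrier} shows that doing so, even for $2$-step nilpotent Lie algebras, would prove that every non-trivial finite Galois group over $\Q$ is the group of infinitely many extensions of $\Q$. As far as we know, that is an open problem.

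Section~\ref{sec:max} describes the automorphisms in maximal rank, and Section~\ref{sec:coh} collects the results on Galois cohomology that we use. Section~\ref{sec:comp} contains the cohomology computations and the proofs of Theorems~\ref{A} and~\ref{C}. Theorem~\ref{B} is proved in Section~\ref{sec:app}, followed by two examples. Section~\ref{sec:rest} discusses hypothesis \eqref{star}.

\section{Lie algebras of maximal rank and their automorphisms}\label{sec:max}

In this section $K$ is any field and $\n$ is a nilpotent Lie algebra over $K$. We define $G=\AUT(\n)$ as the Zariski closure of $\Aut(\n^{K_s})$ in $\GL(\n)$. It is a smooth $K$-group with $G(K_s)=\Aut(\n^{K_s})$, and in characteristic zero it is the usual automorphism group. Put $d=\dim\n/[\n,\n]$. The kernel of $G\to\GL(\n/[\n,\n])$ acts trivially on the factors of the lower central series, so it is unipotent. Hence every torus of $G$ embeds in $\GL_d$.

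\begin{definition}
The \emph{rank} of $\n$ is the dimension of the maximal tori of $G$. It is \emph{maximal} if it equals $d$. We say that $\n$ is \emph{split} of maximal rank if $\n\cong\f/I$, where $\f$ is the free Lie algebra over $K$ on $d$ generators and $I\subset[\f,\f]$ is homogeneous for the $\Z^d$-grading of $\f$.
\end{definition}

In the split case, rescaling the generators gives a split torus of dimension $d$. We will use that a smooth connected affine $K$-group has a maximal torus defined over $K$, and that its maximal tori over $K_s$ are conjugate under its $K_s$-points \cite[Appendix A.2]{CGP}.

\subsection{The component group}

The following extends the description given by Der\'e and Mainkar \cite{DM} of the linear groups that contain all diagonal matrices.

Assume that $\n$ has maximal rank and fix a maximal $K$-torus $D\leq G$. Over $K_s$, the weights of $D$ on $\n/[\n,\n]$ form a basis $S$ of $X^*(D)$, which is permuted by $\Gamma_K$. Every weight on $[\n,\n]$ is a sum of at least two elements of $S$. So the weight space of $\alpha\in S$ in $\n^{K_s}$ is a line $K_sx_\alpha$, and
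\[V=\bigoplus_{\alpha\in S}K_sx_\alpha\]
is a $\Gamma_K$-stable complement of the derived algebra. Let $H$ be the centralizer in $G$ of the one-dimensional subtorus of $D$ that acts on $V$ by scalars. It consists of the automorphisms preserving $V$, and it embeds in $\GL(V)$ because $V$ generates $\n^{K_s}$. As the centralizer of a torus, $H$ is smooth and $H\cap G^0=H^0$.

For $w\in\Perm(S)$ let $\dot w\in\GL(V)$ send $x_\alpha$ to $x_{w\alpha}$, and put $W=\{w\mid\dot w\in H\}$. The normalizer $N$ of $D$ in $G(K_s)$ permutes the weights on $\n/[\n,\n]$, and therefore the lines $K_sx_\alpha$. Since $D$ consists of all diagonal matrices,
\[N=D(K_s)\rtimes W.\]
Write $\alpha\sim\beta$ if $H$ contains $\GL(K_sx_\alpha+K_sx_\beta)$, acting trivially on the other basis vectors. The commutator relations of elementary matrices show that this is an equivalence relation. Let $\Lambda$ be the set of classes, let $V_\lambda$ be the span of the $x_\alpha$ with $\alpha\in\lambda$, and put
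\[P=\prod_{\lambda\in\Lambda}\GL(V_\lambda)\leq H^0,\qquad W^0=\prod_{\lambda\in\Lambda}\Perm(\lambda)\leq W.\]
Both $\Gamma_K$ and $W$ permute $\Lambda$. Thus $P$ is defined over $K$, and $W^0$ is the kernel of $W\to\Perm(\Lambda)$.

\begin{lemma}\label{lem:N}
We have $N\cap G^0(K_s)=D(K_s)\rtimes W^0\subset P(K_s)$. Consequently $\pi(\n)=W/W^0\leq\Perm(\Lambda)$.
\end{lemma}

\begin{proof}
The group $W^0$ lies in $P\subset G^0$. Conversely, $N\cap G^0(K_s)$ lies in $H^0$, so we must show that the Weyl group of $H^0$ lies in $W^0$. We may work over $\overline K$. The non-zero weights of $D$ on the Lie algebra of $H^0$ have the form $\alpha-\beta$. By \cite[Theorem 7.1.9]{Spr}, the Weyl group is generated by reflections, one for each such weight for which the centralizer $Z$ of $\ker(\alpha-\beta)$ in $H^0$ is not solvable, and this reflection is represented in $Z$. Such a $Z$ is connected and contains $D$, so its dimension is at least $d+2$. It is contained in $D\cdot\GL(\overline Kx_\alpha+\overline Kx_\beta)$, which is connected of dimension $d+2$. Hence the two groups are equal, $\alpha\sim\beta$, and the reflection lies in $W^0$.

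By the conjugacy of maximal tori, $N$ meets every component of $G$. This gives the last assertion.
\end{proof}

\begin{example}
For the Lie algebra associated to a graph $\G$, the ideal $I$ is generated by the brackets of non-adjacent vertices and all brackets of length $c+1$, where $c\geq2$. Its part of degree two shows that $W=\Aut(\G)$. If the transposition of $\alpha$ and $\beta$ lies in $W$, then $\GL(K_sx_\alpha+K_sx_\beta)$ preserves that part, so $\alpha\sim\beta$. Thus $\Lambda$ is the set of coherent components and $\pi(\n)=\Aut(\overline\G)$, in the terminology of \cite{DW}, over every field.
\end{example}

\begin{example}
Let $\n$ consist of the strictly upper triangular $m\times m$ matrices, with $m\geq4$ and $\operatorname{char}K=0$, and take the generators $x_j=E_{j,j+1}$. Then $W$ is generated by the reversal $j\mapsto m-j$. This is a transposition only for $m=4$. In that case $1\not\sim3$, since $(\operatorname{ad}x_1)^2x_2=0$ and $(\operatorname{ad}(x_1+x_3))^2x_2\neq0$. So $\pi(\n)=\Z/2\Z$, and Theorem~\ref{A} parametrizes the forms by $K^\times/K^{\times2}$.
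\end{example}

\subsection{An equivariant splitting morphism}\label{sec:split}

From each $\Gamma_K$-orbit in $\Lambda$ choose one $\lambda$, and let $K_\lambda$ be the fixed field of its stabilizer. By Galois descent, $V_\lambda$ has a basis $(x_{\lambda,j})_j$ fixed by this stabilizer. Putting $x_{\sigma\lambda,j}=\sigma x_{\lambda,j}$, we obtain bases of all the $V_\lambda$, and this formula then holds for every $\lambda\in\Lambda$. In particular,
\begin{equation}\label{eq:P}
P\cong\prod_{\lambda\in\Gamma_K\backslash\Lambda}\operatorname{Res}_{K_\lambda/K}\GL_{|\lambda|}.
\end{equation}
For $\varphi=wW^0\in\pi(\n)$ define
\[i(\varphi)(x_{\lambda,j})=x_{\varphi\lambda,j}.\]
This map differs from $\dot w$ by an element of $P(K_s)$, so it is an automorphism lying in the component $\varphi$. An element $\sigma\in\Gamma_K$ acts on $\pi(\n)\leq\Perm(\Lambda)$ by $\varphi\mapsto\sigma\varphi\sigma^{-1}$, and clearly $\sigma\circ i(\varphi)\circ\sigma^{-1}=i(\sigma\varphi\sigma^{-1})$. So $i$ is a $\Gamma_K$-equivariant morphism that splits $G(K_s)\to\pi(\n)$.

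If $\n$ is split, we take for $D$ the torus rescaling the generators. Then $\Gamma_K$ acts trivially on $S$, hence on $\pi(\n)$, and the $x_{\lambda,j}$ can be taken to be the generators. For graphs this recovers the morphism $i$ of \cite{DW}.

\section{Galois cohomology}\label{sec:coh}

\subsection{Descent and twisting}

We follow \cite{Ser} and write $H^1(K,G)=H^1(\Gamma_K,G(K_s))$ for a smooth affine $K$-group $G$. If $G=\AUT(\g)$, then sending a cocycle $z$ to the fixed points of the action $v\mapsto z_\sigma(\sigma v)$ gives a bijection $H^1(K,G)\to\F_K(\g^{K_s})$. The automorphism group of this form is the twisted group ${}_zG$.

For a $\Q$-group $G$ we put
\[H^1_+(G)=\ker\big(H^1(\Q,G)\to H^1(\R,G)\big).\]
By the Nullstellensatz, rational Lie algebras that become isomorphic over $\C$ do so over $\Qbar$. So for $\g$ over $\Q$ and $G=\AUT(\g)$,
\begin{equation}\label{eq:descent}
\F_\Q(\g^\C)=H^1(\Q,G),\qquad\F_\R(\g^\C)=H^1(\R,G),\qquad\F_\Q(\g^\R)=H^1_+(G).
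\end{equation}
We need three standard facts, see \cite[I.5.4, I.5.5 and III.2.1]{Ser}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $N$ is a smooth normal $K$-subgroup of $G$, twisting by a cocycle $z$ gives a surjection from $H^1(K,{}_zN)$ onto the fibre of $H^1(K,G)\to H^1(K,G/N)$ through $[z]$. It is compatible with field extensions.
\item\label{T2} If $G'$ is a $K$-subgroup of $G$ containing $G^0$, then $H^1(K,G')\to H^1(K,G)$ has finite fibres.
\item\label{T3} In characteristic zero, if $G=U\rtimes H$ with $U$ unipotent, then $H^1(K,G)\to H^1(K,H)$ is bijective. By the Levi decomposition, this applies to the unipotent radical.
\end{enumerate}

\subsection{Results over the rational numbers}

For a connected reductive $\Q$-group $G$, let $M=\pi_1(G)$ be the cocharacter lattice of a maximal torus modulo the coroot lattice. It is a $\Gamma_\Q$-module. Its torsion vanishes exactly when $[G,G]$ is simply connected, and then $M$ is the cocharacter lattice of $T=G/[G,G]$. Let $\Delta$ be the image of $\Gamma_\Q$ in $\Aut(M)$ and $\Delta_v$ a decomposition group at the place $v$. We write $M_C$ for the coinvariants of a subgroup $C\leq\Delta$.

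\begin{theorem}[Borel--Serre, Kottwitz, Borovoi]\label{thm:KB}
With this notation the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $H^1(\R,G)$ is finite, and $H^1(\Q_p,G)\cong(M_{\Delta_p})_\tors$ as pointed sets for every prime $p$.
\item A class in $H^1(\Q,G)$ is trivial at almost all places, and $H^1(\Q,G)\to\prod_vH^1(\Q_v,G)$ has finite fibres. Every element of the kernel of the natural morphism $\bigoplus_p(M_{\Delta_p})_\tors\to(M_\Delta)_\tors$ comes from $H^1_+(G)$.
\item The map $H^1(\Q,G)\to H^1(\R,G)$ is surjective.
\item If $[G,G]$ is simply connected, then $H^1(\Q,G)=H^1(\Q,T)\times_{H^1(\R,T)}H^1(\R,G)$.
\end{enumerate}
\end{theorem}

The finiteness statements are in \cite{BS}. For the rest see \cite[Theorem 1.2, Proposition 2.6]{Kot} and \cite[Theorems 5.11, 5.15]{Bo98}; a recent account is \cite{BK}.

\begin{theorem}[Borovoi {\cite[Section 7]{Bo93}}]\label{thm:hom}
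A homogeneous space of $\SL_n$ over $\Q$ with connected semisimple geometric stabilizers has a rational point if it has a real point.
\end{theorem}

\begin{theorem}[Borel--Serre \cite{BS}, see also {\cite[Theorem 1.1]{Bri}}]\label{thm:fin}
Every linear algebraic $\Q$-group has a finite $\Q$-subgroup that meets each of its components over $\Qbar$.
\end{theorem}

\begin{theorem}[Shafarevich, see {\cite[Theorem 9.6.6]{NSW}} and \cite{FL}]\label{thm:sha}
Let $L/\Q$ be a finite Galois extension whose group $\Delta$ acts on a finite nilpotent group $E$. Then $\Gamma_\Q\to\Delta$ lifts to a continuous surjective morphism $\Gamma_\Q\to E\rtimes\Delta$.
\end{theorem}

\section{Galois cohomology of automorphism groups}\label{sec:comp}

\subsection{Lie algebras of maximal rank}

As in \cite{DW}, we move cocycles into the normalizer of a maximal torus. Since we allow non-split Lie algebras, twisting reduces the problem to the identity component.

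\begin{prop}\label{prop:max}
Let $\n$ be nilpotent of maximal rank over $K$, and let $G=\AUT(\n)$. Then $H^1(K,G)\to H^1(K,\pi(\n))$ is a bijection, with inverse induced by $i$.
\end{prop}

\begin{proof}
We first show that $H^1(K,G^0)$ is trivial. Let $z$ be a cocycle in $G^0(K_s)$. The group ${}_zG^0$ has a maximal torus defined over $K$, which over $K_s$ equals $gDg^{-1}$ for some $g\in G^0(K_s)$. Its stability under the twisted Galois action means that $g^{-1}z_\sigma\sigma(g)$ normalizes $D$ for all $\sigma$. By Lemma~\ref{lem:N}, this equivalent cocycle takes values in $P$. By \eqref{eq:P}, Shapiro's lemma and Hilbert's Theorem 90, $H^1(K,P)$ is trivial. So $[z]$ is trivial.

Every form of $\n^{K_s}$ again has maximal rank. Hence $H^1(K,{}_zG^0)$ is trivial for every cocycle $z$ in $G(K_s)$, and \ref{T1} gives injectivity. The equivariant splitting $i$ induces a right inverse.
\end{proof}

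\subsection{Connected groups}

\begin{prop}\label{prop:conn}
Let $G$ be a connected reductive $\Q$-group, with $M$, $\Delta$ and $T$ as in Theorem~\ref{thm:KB}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $M_C$ is torsion-free for all cyclic $C\leq\Delta$, then $H^1(\Q_p,G)$ is trivial for almost all $p$, and $H^1(\Q,G)\to H^1(\Q,T)\times H^1(\R,G)$ is a bijection of finite sets.
\item Otherwise $H^1(\Q_p,G)$ is non-trivial for infinitely many $p$, and $H^1_+(G)$ is infinite.
\end{enumerate}
The hypothesis of \textup{(1)} holds if and only if $[G,G]$ is simply connected and $H^1(C,X^*(T))=0$ for all cyclic $C\leq\Delta$.
\end{prop}

\begin{proof}
For $C=1$ the hypothesis says that $[G,G]$ is simply connected. In that case $M$ is the lattice dual to $X^*(T)$, and $(M_C)_\tors=\widehat H^{-1}(C,M)$ is dual to $H^1(C,X^*(T))$. This proves the last assertion.

(1) Almost all $\Delta_p$ are cyclic, so Theorem~\ref{thm:KB}(a) and (b) give the local statement and the finiteness of $H^1(\Q,G)$. As $\Delta_\infty$ is cyclic, $H^1(\R,T)=\widehat H^{-1}(\Gamma_\R,M)=(M_{\Delta_\infty})_\tors=0$. Part (d) now gives the bijection.

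(2) Suppose that $C$ is cyclic and $(M_C)_\tors\neq0$. By Chebotarev's theorem, $\Delta_p$ is conjugate to $C$ for infinitely many $p$. The morphism in Theorem~\ref{thm:KB}(b) then has infinite source and finite target, so its kernel is infinite.
\end{proof}

\subsection{Disconnected groups}

In general the morphism $G\to G/G^0$ does not split, and classes in $H^1(\Q,G/G^0)$ need not lift to $G$. We have to find many classes that do lift, while controlling the real place.

\begin{lemma}\label{lem:lift}
Let $N$ be a connected reductive normal $\Q$-subgroup of a linear algebraic $\Q$-group $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If a class in $H^1_+(G/N)$ lifts to $H^1(\Q,G)$, then it lifts to $H^1_+(G)$.
\item If $N$ is semisimple, then $H^1_+(G)\to H^1_+(G/N)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z$ represent a lift. Over $\R$, the trivial class lies in the same fibre as $[z]$, so by \ref{T1} it comes from some $\xi\in H^1(\R,{}_zN)$. By Theorem~\ref{thm:KB}(c), $\xi$ comes from a class in $H^1(\Q,{}_zN)$. The corresponding class in $H^1(\Q,G)$ is the required lift.

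(2) Embed $G$ in some $\SL_n$. The group $G/N$ acts on the right on $Y=\SL_n/N$, commuting with $\SL_n$. Let $z$ represent a class in $H^1_+(G/N)$, and let $Y_z$ be the form of $Y$ with Galois action $y\mapsto\sigma(y)z_\sigma^{-1}$. It is a homogeneous space of $\SL_n$ whose geometric stabilizers are conjugate to $N$. Over $\R$ it is isomorphic to $Y$, so it has a real point. By Theorem~\ref{thm:hom} it has a rational point $gN$, with $g\in\SL_n(\Qbar)$. Then $\sigma\mapsto g^{-1}\sigma(g)$ is a cocycle with values in $G$ that lifts $z$. Now apply (1).
\end{proof}

\begin{theorem}\label{thm:disc}
Let $G$ be a linear algebraic $\Q$-group such that $G/G^0$ has a non-trivial abelian $\Gamma_\Q$-stable subgroup $A$. Then $H^1_+(G)$ is infinite.
\end{theorem}

\begin{proof}
Passing to a primary component, we may assume that $A$ is an $\ell$-group for a prime $\ell$. By \ref{T2} we may replace $G$ by the preimage of $A$, and by \ref{T3} we may assume that $G^0$ is reductive. By Lemma~\ref{lem:lift}(2) we may divide by $[G^0,G^0]$. So $G^0$ is a torus and $G/G^0=A$. By Lemma~\ref{lem:lift}(1), it suffices to find infinitely many classes in $H^1_+(A)$ that lift to $H^1(\Q,G)$.

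By Theorem~\ref{thm:fin}, there is a finite $\Q$-subgroup $E_0\leq G$ mapping onto $A$. Let $B$ be the prime-to-$\ell$ part of the abelian group $E_0\cap G^0$. It is normal in $E_0$ and $\Gamma_\Q$-stable, and $E=E_0/B$ is an $\ell$-group mapping onto $A$. Choose a finite Galois extension $L/\Q$ containing $\sqrt{-1}$ such that $\Gamma_L$ acts trivially on $E_0$, and put $\Delta=\Gal(L/\Q)$.

We claim that every cocycle in $E$ lifts to $E_0$. The extension
\[1\to B\to E_0\rtimes\Delta\to E\rtimes\Delta\to1\]
splits over the subgroup $\Delta$, whose index $|E|$ is prime to $|B|$. By restriction and corestriction, its class in $H^2(E\rtimes\Delta,B)$ vanishes, so it splits. A cocycle in $E$ is the same as a morphism $\Gamma_\Q\to E\rtimes\Delta$ lifting $\Gamma_\Q\to\Delta$. Composing with a splitting proves the claim.

Next choose a finite free $(\Z/|A|\Z)[\Delta]$-module $\widetilde A$ with an equivariant surjection onto $A$. Complex conjugation is non-trivial in $\Delta$, so $\widetilde A$ is an induced $\Gamma_\R$-module and $H^1(\R,\widetilde A)=0$. The fibre product $\widetilde E=E\times_A\widetilde A$ is an $\ell$-group with a $\Delta$-action, and it maps onto $A$. A class in $H^1(\Q,A)$ that comes from $\widetilde E$ lies in $H^1_+(A)$, because it comes from $\widetilde A$. It also lifts to $G$, because it comes from $E$ and hence from $E_0$.

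Finally let $n\geq1$. Theorem~\ref{thm:sha}, applied to $\widetilde E^{\,n}$, gives cocycles $z_1,\dots,z_n$ in $\widetilde E$ whose restrictions define a surjective morphism $\Gamma_L\to\widetilde E^{\,n}$. Their images in $A\neq1$ therefore restrict to $n$ distinct elements of $\Hom(\Gamma_L,A)=H^1(L,A)$. So at least $n$ classes in $H^1(\Q,A)$ come from $\widetilde E$, and $n$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The bijection follows from Galois descent and Proposition~\ref{prop:max}. The triviality of the Galois action in the split case was noted in Section~\ref{sec:split}. Let $\n$ be split over $\Q$. By Proposition~\ref{prop:max} over $\R$, we have $\n_\rho^\R\cong\n^\R$ if and only if $\rho$ is trivial on $\Gamma_\R$. If $\pi(\n)=1$ there is only one rational form. Otherwise Theorem~\ref{thm:disc} applies to any non-trivial cyclic subgroup of $\pi(\n)$.
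\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $G=\AUT(\g)$. The implication (ii) $\Rightarrow$ (i) is clear. If $G$ is connected, then \eqref{eq:descent}, \ref{T3} and Proposition~\ref{prop:conn} show that the four statements are equivalent. They also show that under (iv) every fibre of $\F_\Q(\g^\C)\to\F_\R(\g^\C)$ has $|H^1(\Q,T)|$ elements.

Suppose that $G$ is disconnected, so that (iv) fails. Take a finite $\Q$-subgroup $E$ as in Theorem~\ref{thm:fin} and an element $e\in E(\Qbar)$ outside $G^0$. For infinitely many $p$, the group $\Gamma_{\Q_p}$ acts trivially on $E$ and hence on $\pi(\g)$. For these $p$, the unramified morphism sending Frobenius to $e$ is a cocycle in $G$ whose image in $H^1(\Q_p,\pi(\g))$ is non-trivial. So (iii) fails. If \eqref{star} holds, then (i) and (ii) fail by Theorem~\ref{thm:disc}.
\end{proof}

\section{Applications to the number of real and rational forms}\label{sec:app}

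\subsection{Two-step nilpotent Lie algebras with prescribed cohomology}

Bryant and Groves \cite{BG} realized every linear algebraic $\Q$-group, up to a unipotent kernel, as the automorphism group of a nilpotent Lie algebra. Their construction has large nilpotency class. To stay in class two, we use a graph to fix a decomposition of the generating space, and then encode a multiplication in the remaining brackets.

Recall that the $2$-step nilpotent Lie algebra of a graph $\G$ is $V\oplus Z_\G$. Here $V$ has the vertices as a basis, and the bracket $b_\G:\bigwedge^2V\to Z_\G$ is the quotient map by the span of the non-edges. Write $\alpha\prec\beta$ if every neighbour of $\alpha$ is equal or adjacent to $\beta$. By \cite{DM} (see also \cite[Section 2.1]{DW}), over $\Qbar$ the stabilizer of $\ker b_\G$ in $\GL(V)$ is generated by the diagonal matrices, the graph automorphisms, and the elementary matrices $1+uE_{\alpha\beta}$ with $\alpha\prec\beta$ and $\alpha\neq\beta$.

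\begin{prop}\label{prop:real}
For every linear algebraic $\Q$-group $H$ there is a $2$-step nilpotent Lie algebra $\n$ over $\Q$ with $\AUT(\n)\cong U\rtimes(H\times P)$, where $U$ is a vector group and $P$ is a product of general linear groups. In particular $H^1(K,\AUT(\n))=H^1(K,H)$, naturally in the field $K\supset\Q$.
\end{prop}

\begin{proof}
By Gordeev and Popov \cite[Theorem 1]{GP}, $H$ is $\Q$-isomorphic to the automorphism group of a finite dimensional, not necessarily associative, $\Q$-algebra $A\neq0$. Let $m=\dim A$. Take two copies $A_1,A_2$ of $A$, and write $a_j\in A_j$ for the copy of $a\in A$. Take vector spaces $U_j$ of dimension $m+j$, and put
\begin{equation}\label{eq:blocks}
V=A_1\oplus U_1\oplus A_2\oplus U_2\oplus\Q x\oplus U_3\oplus\Q y\oplus U_4.
\end{equation}
Choose bases $B_1,\dots,B_8$ of the eight summands, indexed in this order by $\Z/8\Z$. Let $\G$ be the graph on their union whose edges join every vertex of $B_k$ to every vertex of $B_{k+1}$, for all $k$.

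Suppose that $\alpha\in B_k$, $\beta\in B_l$ and $\alpha\prec\beta$, that is,
\[B_{k-1}\cup B_{k+1}\subset B_{l-1}\cup B_{l+1}\cup\{\beta\}.\]
If $k-l$ were odd, the left side would lie in $\{\beta\}$, which is impossible. So $k-l$ is even and $\{k\pm1\}=\{l\pm1\}$, which forces $k=l$. Conversely, vertices in the same $B_k$ have the same neighbours. Graph automorphisms therefore permute the $B_k$. They preserve $B_2,B_4,B_6,B_8$ because of their sizes, and hence preserve every $B_k$. It follows that the stabilizer of $\ker b_\G$ is the group of block diagonal matrices for \eqref{eq:blocks}.

Define an alternating map $b_A:\bigwedge^2V\to A$ by
\[b_A(x,a_1)=a,\qquad b_A(y,a_2)=a,\qquad b_A(a_1,a'_2)=aa'\qquad(a,a'\in A),\]
and by zero on all other pairs of summands. The maps $b_\G$ and $b_A$ are surjective and are supported on disjoint sets of pairs of summands, so $(b_\G,b_A)$ is surjective. Let $\n=V\oplus Z_\G\oplus A$ be the $2$-step nilpotent Lie algebra with this bracket. Let $\Omega_\G$ and $\Omega_A$ be the spaces of alternating forms on $V$ that factor through $b_\G$ and $b_A$, respectively. Then
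\[\AUT(\n)=\Hom(V,Z_\G\oplus A)\rtimes H',\]
where $H'$ is the stabilizer of $\Omega=\Omega_\G\oplus\Omega_A$ in $\GL(V)$. We compute $H'$ over $\Qbar$.

Let $\omega=\omega_0+f\circ b_A$ with $\omega_0\in\Omega_\G$ and $0\neq f\in A^*$. Choose $a$ with $f(a)=1$. The form $\omega_0$ vanishes on the span of $x,y,a_1,a_2$, so the Pfaffian of $\omega$ on these vectors is
\[\omega(x,y)\omega(a_1,a_2)-\omega(x,a_1)\omega(y,a_2)+\omega(x,a_2)\omega(y,a_1)=-1.\]
Thus $\omega$ has rank at least four. On the other hand, $\Omega_\G$ is spanned by forms of rank two, one for each edge. So $\Omega_\G$ is the span of the forms of rank two in $\Omega$. It is therefore preserved by $H'$, and the elements of $H'$ are block diagonal.

Every edge has an end in some $U_j$, so $\Omega_A$ consists of the forms in $\Omega$ whose radical contains all $U_j$. Hence a block diagonal $g$ lies in $H'$ if and only if it preserves $\Omega_A$. This means that $b_A(gv,gw)=h\,b_A(v,w)$ for some $h\in\GL(A)$ and all $v,w$. Writing $g_1,g_2,s,t$ for the blocks of $g$ on $A_1,A_2,x,y$, the condition reads
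\[h=sg_1=tg_2,\qquad(g_1a)(g_2a')=h(aa').\]
With $\varphi=(st)^{-1}h$, this says that $g_1=t\varphi$, $g_2=s\varphi$ and $\varphi$ is an automorphism of $A$. These formulas are defined over $\Q$, so
\[H'\cong H\times\Gm^2\times\prod_{j=1}^4\GL(U_j).\]
The last assertion follows from \ref{T3} and Hilbert's Theorem 90.
\end{proof}

\subsection{Every finite number occurs}

Theorem~\ref{C} indicates that for real Lie algebras we should look for tori whose cohomology is finite but non-trivial. The group $\widehat H^{-1}(\Delta,L^\times)$ used below is familiar from the work of Colliot-Th\'el\`ene and Sansuc \cite{CS} on $R$-equivalence on norm one tori.

\begin{lemma}\label{lem:torus}
For every $r\geq1$ there is a $\Q$-torus $T$, split over $\R$, with $|H^1(\Q,T)|=r$.
\end{lemma}

\begin{proof}
Taking products, we may assume that $r=\ell$ is prime. For a prime $p\equiv1\bmod2\ell$, let $L_p$ be the subfield of $\Q(\zeta_p)$ of degree $\ell$. It is real and is ramified only at $p$. We need two such primes $p,q$ with $q$ inert in $L_p$ and $p$ inert in $L_q$.

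For $\ell=2$ take $5$ and $13$. For odd $\ell$ fix any $p$. The fields $L_p(\zeta_\ell)$ and $\Q(\zeta_\ell,p^{1/\ell})$ are cyclic of degree $\ell$ over $\Q(\zeta_\ell)$. They are distinct, since only the first is abelian over $\Q$. Chebotarev's theorem gives an odd prime $q\neq p$ that splits completely in $\Q(\zeta_\ell)$ and has non-trivial Frobenius in both fields. Then $q\equiv1\bmod2\ell$ and $q$ is inert in $L_p$. Also $p$ is not an $\ell$-th power modulo $q$, so it is inert in $L_q$.

Let $L=L_pL_q$ and $\Delta=\Gal(L/\Q)\cong(\Z/\ell\Z)^2$. Then $\Delta_p=\Delta_q=\Delta$, and all other decomposition groups are cyclic. Let $I$ be the augmentation ideal of $\Z[\Delta]$, and let $T$ be the torus with cocharacter lattice $I\otimes I$. It splits over $L\subset\R$. Hilbert's Theorem 90 and two dimension shifts give
\[H^1(\Q,T)=H^1(\Delta,I\otimes I\otimes L^\times)\cong\widehat H^{-1}(\Delta,L^\times).\]
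The id\`ele group $J_L$ and the id\`ele class group $C_L$ give an exact sequence
\[\widehat H^{-2}(\Delta,J_L)\to\widehat H^{-2}(\Delta,C_L)\to\widehat H^{-1}(\Delta,L^\times)\to\widehat H^{-1}(\Delta,J_L)\to\widehat H^{-1}(\Delta,C_L).\]
By Tate's theorem \cite[Chapter VII, \S11]{CF}, the map $\widehat H^k(\Delta,J_L)\to\widehat H^k(\Delta,C_L)$ is identified with the sum of corestrictions $\bigoplus_v\widehat H^{k-2}(\Delta_v,\Z)\to\widehat H^{k-2}(\Delta,\Z)$. It is surjective for every $k$, because $\Delta_p=\Delta$. The group $\widehat H^{-3}(\Delta_v,\Z)=\bigwedge^2\Delta_v$ is $\Z/\ell\Z$ for $v=p,q$ and is zero otherwise. So $H^1(\Q,T)$ is the kernel of a surjection $(\Z/\ell\Z)^2\to\Z/\ell\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $T$ be as in Lemma~\ref{lem:torus}. Let $H_0$ be the unitary group of the standard hermitian form of rank $t-1$ over the quaternion algebra $(-1,-1)_\Q$. It is a form of $\operatorname{Sp}_{2t-2}$, so it is semisimple and simply connected (and trivial if $t=1$). The set $H^1(\R,H_0)$ classifies the non-degenerate hermitian forms of rank $t-1$ over the real quaternions. These are determined by their signature, so there are $t$ of them.

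Put $H=T\times H_0$. Since $H^1(\R,T)=0$, the set $H^1(\R,H)$ has $t$ elements, and by Theorem~\ref{thm:KB}(d) each of them has exactly $r$ preimages in $H^1(\Q,H)$. If $\n$ is the Lie algebra of Proposition~\ref{prop:real}, then $\n^\C$ is as required by \eqref{eq:descent}. Taking $t=1$ gives the last assertion.
\end{proof}

These Lie algebras are large. Here are two examples with few generators.

\begin{example}[Dimension $14$]
Let $V$ be the space of imaginary octonions over $\Q$, and let $\n=V\oplus V$ with bracket $[(v,w),(v',w')]=(0,v\times v')$. Modulo a unipotent group, $\AUT(\n)$ is the stabilizer $H\leq\GL(V)$ of the $14$-dimensional kernel of the cross product $\bigwedge^2V\to V$. It contains $G_2\times\Gm$.

Over $\C$, the $G_2$-module $\mathfrak{gl}(V)$ is a sum of irreducibles of dimensions $1,14,7,27$. If the Lie algebra of $H$ contained either of the last two, it would contain $\mathfrak{so}_7$, which acts irreducibly on $\bigwedge^2V$. So $H^0=G_2\times\Gm$. As $G_2$ has no outer automorphisms, Schur's lemma gives $H=H^0$. The rational forms of $\n^\C$ thus correspond to the octonion algebras over $\Q$, and there are exactly two.
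\end{example}

\begin{example}[Rank one less than maximal]\label{ex:corank}
Let $K_1,K_2,K_3$ be the quadratic subfields of $\Q(\sqrt{13},\sqrt{17})$, with norms $N_1,N_2,N_3$. Let $T\leq\GL(K_1\oplus K_2\oplus K_3)=\GL_6$ be the five-dimensional torus defined by $N_1(u_1)N_2(u_2)N_3(u_3)=1$. It splits over $\R$, and
\[H^1(\Q,T)=\Q^\times/N_1(K_1^\times)N_2(K_2^\times)N_3(K_3^\times)\]
has order two by \cite[Exercise 5]{CF}. The theorem of Bryant and Groves \cite{BG} states that every $\Q$-subgroup of $\GL_d$, for $d\geq2$, is the image of $\AUT(\n)$ in $\GL(\n/[\n,\n])$ for some rational nilpotent Lie algebra $\n$ with $d$ generators. For $T$ this gives an $\n$ with six generators, rank five and $\pi(\n)=1$, such that $\n^\R$ and $\n^\C$ both have exactly two rational forms.
\end{example}

\section{The remaining component groups}\label{sec:rest}

We finally relate the case left open in Theorem~\ref{C} to inverse Galois theory.

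\begin{prop}\label{prop:barrier}
Let $F\neq1$ be the Galois group of a finite Galois extension $L/\Q$. There is a $2$-step nilpotent Lie algebra $\n$ over $\Q$, with $\pi(\n)\cong F$ as an abstract group, such that $\F_\Q(\n^\C)$ injects into the set of conjugacy classes of continuous surjective morphisms $\Gamma_\Q\to F$.

Consequently, if the implication \textup{(ii)} $\Rightarrow$ \textup{(iv)} of Theorem~\ref{C} holds for all $2$-step nilpotent Lie algebras, then $\Q$ has infinitely many Galois extensions with group $F$.
\end{prop}

\begin{proof}
Let $\rho:\Gamma_\Q\to F$ be the restriction map, and let $H$ run over the maximal subgroups of $F$. By Fein, Kantor and Schacher \cite{FKS}, the relative Brauer group of a non-trivial extension of number fields is infinite. So there is a non-split central simple $\Q$-algebra $A_H$ of degree $[F:H]$ containing the fixed field $L^H$. The primitive idempotents of $L^H\otimes\Qbar$ have rank one in the matrix algebra $A_H\otimes\Qbar$. We index them as $e_x$, with $x\in F/H$, in such a way that $\sigma(e_x)=e_{\rho(\sigma)x}$.

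Let ${}_\rho F$ be the group $F$ on which $\Gamma_\Q$ acts by conjugation through $\rho$, and put
\[G=\Big\{(f,(u_H)_H)\in{}_\rho F\times\prod_H\GL_1(A_H)\ \Big|\ u_He_xu_H^{-1}=e_{fx}\text{ for all $H$ and all }x\in F/H\Big\}.\]
This is a $\Q$-group, and it is an extension of ${}_\rho F$ by the torus $\prod_H\operatorname{Res}_{L^H/\Q}\Gm$. Every twist of this torus by a cocycle in $G$ has a basis of characters permuted by $\Gamma_\Q$, and hence has trivial $H^1$. By \ref{T1}, the set $H^1(\Q,G)$ injects into $H^1(\Q,{}_\rho F)$. The latter is the set of conjugacy classes of continuous morphisms $\Gamma_\Q\to F$, and a cocycle $(f_\sigma,(u_{H,\sigma})_H)$ is sent to $\rho':\sigma\mapsto f_\sigma\rho(\sigma)$.

Suppose that $\rho'$ is not surjective. Then its image fixes a point $x\in F/H$ for some $H$. The twisted action $a\mapsto u_{H,\sigma}\sigma(a)u_{H,\sigma}^{-1}$ on $A_H\otimes\Qbar$ then fixes $e_x$. The algebra of fixed points contains an idempotent of rank one, so it is split. But it is isomorphic to $A_H$, because $H^1(\Q,\GL_1(A_H))$ is trivial. This contradiction shows that $\rho'$ is surjective.

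Now apply Proposition~\ref{prop:real} to $G$. The resulting Lie algebra violates (iv). If it also violates (ii), there are infinitely many surjections $\Gamma_\Q\to F$, and only finitely many of them share any given kernel.
\end{proof}

\begin{question}
Does $\g^\R$ have infinitely many rational forms for every rational Lie algebra $\g$ whose automorphism group is disconnected?
\end{question}

\end{document}
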